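# A short proof of the singular Bol inequalities for Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Hyder proved sharp volume bounds for radial normal solutions of $(-\Delta)^{n/2}u=|x|^{n\alpha}Qe^{nu}$ when $Q\le1$ or $Q\ge1$. We derive both bounds and their equality cases from one exact identity. Its proof takes less than a page and uses only Fubini's theorem, the divergence theorem and one-variable calculus. In two supplements we remove the symmetry assumption when $Q\le 1$ and $\alpha\le0$, which proves a conjecture of Li and Wei, and we give a short proof of the existence theorem of Ghosh and Hyder.

## 1. Introduction

Let $n\ge2$, $\alpha>-1$ and $\Lambda_1=(n-1)!\,|\mathbb S^n|$. For a function $u$ on $\mathbb R^n$ put
$$d\mu=|x|^{n\alpha}e^{nu}\,dx,\qquad \Lambda=\mu(\mathbb R^n).$$
We call $u$ a *normal solution* of $(-\Delta)^{n/2}u=|x|^{n\alpha}Qe^{nu}$ if $Q\in L^1(\mu)$ and, for some constant $c$,
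$$u(x)=\frac{2}{\Lambda_1}\int_{\mathbb R^n}\log\frac{1+|y|}{|x-y|}\;Q(y)\,d\mu(y)+c. \tag{1}$$
Equalities and inequalities for $Q$ are understood almost everywhere.

### Known results

For $n=2$ and $\alpha=0$, the inequality of Bol [2] (see also [1] and Ding's lemma in [3]) shows that $Q\le1$ implies $\Lambda\ge4\pi$. Gui and Li [6] proved the reverse bound for radial solutions with $Q\ge1$. Li and Wei [10] proved both bounds for smooth radial normal solutions in even dimensions $n\geq 4$, with $\alpha=0$. Hyder, Mancini and Martinazzi [7, Theorem 1.1] showed that every normal solution with $Q\equiv1$ has $\Lambda=\Lambda_1(1+\alpha)$.

The general radial result is due to Ghosh and Hyder [5, Theorems 1.1 and 1.2]. It consists of statements (i) and (ii) below, under the additional assumption $Q\in L^\infty_{\rm loc}$.

Their proof follows the method of [10] and is the only one I know of in this generality. It splits $u$ into the potential of $\mu$ and a remainder, and proves two Pohozaev-type formulas on an exhausting sequence of balls. This requires:

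- gradient estimates at the origin;
- upper and lower asymptotics at infinity;
- a three-part decomposition of a singular double integral;
- an exponential integrability estimate;
- the theorem of [7], for the equality case.

### What is new

The main contribution is the identity (2) and its short proof.

**Theorem 1.** *Let $n\ge2$ and $\alpha>-1$, and let $u$ be a radial normal solution. If $\Lambda<\infty$, then*
$$\Lambda_1(1+\alpha)-\Lambda=\int_{\mathbb R^n}(Q-1)\,W\,d\mu, \tag{2}$$
*where the weight $W$, defined in (8), satisfies $0<W\le2$. For every radial normal solution:*

*(i) if $Q\le1$, then $\Lambda\ge\Lambda_1(1+\alpha)$;*

*(ii) if $Q\ge1$, then $\Lambda\le\Lambda_1(1+\alpha)$.*

*In each case equality holds if and only if $Q\equiv1$.*

The complete proof is in Section 2 and needs none of the five ingredients listed above. Identity (2) requires neither a sign condition on $Q-1$ nor local boundedness of $Q$.

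Two elementary facts come from the earlier proofs. One is the relation $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$, which underlies Xu's Pohozaev identity [16]. The other is the subharmonicity of $\log|x|$, used in [5, 10]. The simplification is to apply both to the spherical mean of the Pohozaev kernel, before any solution is involved. Together they show that this mean lies in $[0,1]$. All integrals then converge absolutely, and there are no error terms. (In [10], spherical means serve to estimate one of the error terms.)

The same kernel gives two further results. Neither is needed for Theorem 1.

**Theorem 2.** *Let $n\ge3$ and $-1<\alpha\le0$. Every normal solution with $Q\le1$, radial or not, satisfies $\Lambda\ge\Lambda_1(1+\alpha)$. Equality holds if and only if $Q\equiv1$.*

To my knowledge Theorem 2 is new. Its case $\alpha=0$ yields Conjecture 1 of Li and Wei [10].

**Theorem 3.** *Let $n\ge2$, $\alpha>-1$ and $\alpha\ne0$. The equation $(-\Delta)^{n/2}u=(1+|x|^{n\alpha})e^{nu}$ has a radial normal solution with $\int(1+|x|^{n\alpha})e^{nu}\,dx=m\Lambda_1$ if and only if*
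$$\max\bigl\{|\alpha|,\ \min\{1,1+\alpha\}\bigr\}<m<\max\{1,1+\alpha\}.$$

For $\alpha<0$ this is [5, Theorem 1.3], proved there by two approximations, a fixed point argument and blow-up analysis. For $\alpha>0$ and $n=4$ it is due to [8, 10]; for the planar problem see [13]. Our proof is a single direct minimization.

## 2. Proof of Theorem 1

### Step 1. The kernel

For distinct $r,s>0$, fix $y$ with $|y|=s$ and let
$$K(r,s)=\text{the mean of }\ \frac{x\cdot(x-y)}{|x-y|^2}\ \text{ over the sphere } |x|=r .$$
We claim that
$$K(r,s)+K(s,r)=1,\qquad 0\le K\le1,\qquad K(r,s)>0\ \text{ for } r>s. \tag{3}$$

By rotation invariance, $K(r,s)$ is also the mean over both spheres $|x|=r$ and $|y|=s$. So the first assertion follows from $x\cdot(x-y)+y\cdot(y-x)=|x-y|^2$.

If $r>s$, the integrand is positive. If $r<s$, the divergence theorem for the field $(x-y)/|x-y|^2$ gives
$$|\mathbb S^{n-1}|\,r^{n-2}K(r,s)=\int_{B_r}\frac{n-2}{|x-y|^2}\,dx\ \ge0. \tag{4}$$
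Thus $K\ge0$, and the first assertion gives $K\le1$. This proves (3).

Exchanging $x$ and $y$, we obtain for every finite absolutely continuous measure $\nu\geq 0$
$$2\iint K(|x|,|y|)\,d\nu(x)\,d\nu(y)=\nu(\mathbb R^n)^2. \tag{5}$$

### Step 2. The equation in terms of $K$

The kernel in (1) and its $x$-gradient are locally integrable in $x$, uniformly in $y$. By Fubini's theorem, $u\in W^{1,1}_{\rm loc}$ and
$$\nabla u(x)=-\frac2{\Lambda_1}\int\frac{x-y}{|x-y|^2}\,Q(y)\,d\mu(y).$$
Being radial, $u$ is therefore locally absolutely continuous in $r=|x|>0$. Take the scalar product with $x$ and average over $|x|=r$. For almost every $r$,
$$-ru'(r)=\frac2{\Lambda_1}\int K(r,|y|)\,Q(y)\,d\mu(y). \tag{6}$$
In particular $ru'$ is bounded, by (3).

### Step 3. One integration

Assume $\Lambda<\infty$ and put $w(r)=r^{n(1+\alpha)}e^{nu(r)}$. In polar coordinates $\mu$ becomes $|\mathbb S^{n-1}|\,w\,dr/r$, so $w/r$ is integrable on $(0,\infty)$. Since $ru'$ is bounded,
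$$w'=n(1+\alpha+ru')\,w/r$$
is integrable too. Hence $w$ has limits at $0$ and $\infty$, and both vanish because $w/r$ is integrable. Thus $\int_0^\infty w'\,dr=0$, that is,
$$\int(-ru')\,d\mu=(1+\alpha)\Lambda. \tag{7}$$

### Step 4. Conclusion

Define
$$W(y)=\frac2\Lambda\int K(|x|,|y|)\,d\mu(x). \tag{8}$$
Since $\mu$ has positive density, (3) gives $0<W\le2$. Substituting (6) into (7), and applying (5) to $\mu$, we get
$$\int QW\,d\mu=\Lambda_1(1+\alpha),\qquad \int W\,d\mu=\Lambda .$$
Subtracting gives (2). Since $W>0$, statements (i) and (ii) and both equality cases follow when $\Lambda<\infty$.

If $\Lambda=\infty$, then $Q\ge1$ is impossible because $Q\in L^1(\mu)$. In particular $Q\not\equiv1$, and the inequality in (i) is strict. ∎

**Remark.** Step 3 did not use the equation. Formula (7) holds for any radial function $u$, locally absolutely continuous in $r>0$, for which $ru'$ is bounded and $\Lambda<\infty$. We use this below.

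## 3. Removing the symmetry: proof of Theorem 2

We show that the symmetric rearrangement of the solution satisfies a one-sided version of (6). This follows the level-set method of Bandle [1], Talenti [14] and Ding (see [3]), with Riesz's inequality handling the nonlocal term.

Put $N(x)=(n-2)|x|^{-2}$, and let $^*$ denote symmetric decreasing rearrangement. For $0\le f\in L^1$ and $0\le\varphi\in H^1$, we have $\varphi^*\in H^1$ and
$$\int|\nabla\varphi^*|^2\le\int|\nabla\varphi|^2,\qquad \int\varphi N\le\int\varphi^*N,\qquad \int\varphi\,(N*f)\le\int\varphi^*\,(N*f^*). \tag{9}$$
These are the inequalities of Pólya–Szegő, Hardy–Littlewood and Riesz [11, Lemma 7.17, Theorems 3.4 and 3.7].

Since $n\ge3$, we have $\operatorname{div}(x/|x|^2)=N$ in distributions, and (4) holds also for $r>s$.

**Setup.** As before, we may assume $\Lambda<\infty$. Put
$$v=u+\alpha\log|x|,\qquad f=e^{nv},\qquad \sigma=\frac2{\Lambda_1}Qf\,dx+|\alpha|\delta_0 .$$
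Then $\int f=\Lambda$, and $\sigma$ is a finite signed measure. The gradient formula of Step 2 did not use symmetry. Together with the Cauchy–Schwarz inequality it gives
$$-\Delta v=N*\sigma,\qquad |\nabla v|^2\le C\,N*|\sigma| .$$
Since $N\in L^1+L^\infty$, both $\Delta v$ and $|\nabla v|^2$ are integrable on every set of finite measure.

Write $f^*=e^{nv^*}$. Because $f$ is integrable and positive almost everywhere, $v^*(r)$ is finite for $r>0$, is nonincreasing, and tends to $-\infty$ as $r\to\infty$.

**A test function.** Fix $0<r_1<r_2$ and let
$$\varphi=\min\bigl\{(v-v^*(r_2))^+,\ v^*(r_1)-v^*(r_2)\bigr\}.$$
This function is bounded and vanishes outside a set of finite measure. Hence $\varphi\in H^1$ and
$$\int|\nabla\varphi|^2=\int\nabla\varphi\cdot\nabla v=\int\varphi\,(N*\sigma). \tag{10}$$
To justify the last equality, test the equation with $\eta(x/R)\varphi$, where $\eta$ is a standard cutoff. This is allowed by mollification. The term containing $\nabla\eta$ is $O(1/R)$ because $\varphi\nabla v\in L^1$.

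Set
$$g=\frac2{\Lambda_1}N*f^*+|\alpha|N,\qquad D=\frac2{\Lambda_1}\int\varphi\;N*\bigl((1-Q)f\bigr)\ \ge0 .$$
By (9) and (10),
$$\int|\nabla\varphi^*|^2+D\ \le\ \int\varphi\Bigl(\frac2{\Lambda_1}N*f+|\alpha|N\Bigr)\ \le\ \int\varphi^*g. \tag{11}$$

**Reduction to one variable.** The function $\varphi^*$ is the same truncation applied to $v^*$. It lies in $H^1$ for all $r_1,r_2$, so $v^*$ is locally absolutely continuous on $(0,\infty)$. With $p(r)=-r(v^*)'(r)\ge0$ we have
$$\varphi^*(x)=\int_{r_1}^{r_2}\mathbf 1_{\{|x|<r\}}\,p(r)\,\frac{dr}r .$$
By (4),
$$\int_{B_r}g=|\mathbb S^{n-1}|\,r^{n-2}M(r),\qquad\text{where}\quad M(r)=|\alpha|+\frac2{\Lambda_1}\int K(r,|y|)f^*(y)\,dy .$$
Therefore (11) gives
$$|\mathbb S^{n-1}|\int_{r_1}^{r_2}p\,(M-p)\,r^{n-3}\,dr\ \ge\ D\ \ge\ 0. \tag{12}$$
Since $r_1,r_2$ are arbitrary and $p,M\ge0$, it follows that $p\le M$ almost everywhere. In particular $p$ is bounded.

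Now apply (7) to $v^*$, with $\alpha$ replaced by $0$, and then use (5):
$$\Lambda=\int pf^*\,dx\ \le\ \int Mf^*\,dx=|\alpha|\Lambda+\frac{\Lambda^2}{\Lambda_1}. \tag{13}$$
This is $\Lambda\ge\Lambda_1(1+\alpha)$.

**Equality.** If $Q\not\equiv1$, then $D>0$ whenever $v^*(r_1)>v^*(r_2)$. By (12), $p<M$ on a set of positive measure, so (13) is strict. If $Q\equiv1$, equality holds by [7, Theorem 1.1], quoted in the introduction. ∎

**Corollary** (Conjecture 1 of [10]). *Let $n\ge4$ be even. Let $e^{2u}|dx|^2$ be a smooth metric on $\mathbb R^n$ whose scalar curvature is nonnegative near infinity. Suppose that $(-\Delta)^{n/2}u\in L^1$ and $(-\Delta)^{n/2}u\le(n-1)!\,e^{nu}$. Then $\int e^{nu}\,dx\ge|\mathbb S^n|$. Equality holds if and only if $u=\log\frac{2\lambda}{\lambda^2+|x-x_0|^2}$ for some $\lambda>0$ and $x_0\in\mathbb R^n$.*

*Proof.* A smooth metric with $(-\Delta)^{n/2}u\in L^1$ and nonnegative scalar curvature near infinity is normal; see the last lemma of [10, Section 2] and the references there. Apply Theorem 2 with $\alpha=0$ to $u+\frac1n\log((n-1)!)$. Equality holds exactly when $(-\Delta)^{n/2}u=(n-1)!\,e^{nu}$. The normal solutions of this equation are the stated functions [12, 15, 16]. ∎

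## 4. The existence theorem: proof of Theorem 3

Let $a_1<a_2$ be the numbers $1$ and $1+\alpha$ in increasing order, and let $d=a_2-a_1=|\alpha|$. The right-hand side of the equation is $\sum_i|x|^{n(a_i-1)}e^{nu}$. The claimed range is $\max\{a_1,d\}<m<a_2$.

### Necessity

Let $d\mu_i=|x|^{n(a_i-1)}e^{nu}\,dx$ have mass $m_i\Lambda_1>0$. Formula (6) holds with $Q\mu=\mu_1+\mu_2$. Apply (7) to $\mu_1$ and to $\mu_2$, add the results, and use (5). This gives
$$m_1+m_2=m,\qquad a_1m_1+a_2m_2=m^2. \tag{14}$$
Hence $a_1<m<a_2$ and $m_1=m(a_2-m)/d$.

Theorem 1(ii), with exponent $a_1-1$ and $Q=1+|x|^{nd}$, gives $m_1<a_1$. This is equivalent to $(m-a_1)(m-d)>0$, so $m>d$.

### Sufficiency

We treat the two terms as two densities with prescribed masses and minimize a free energy, as is done for planar Liouville systems in [4]. For a variational treatment of the one-term equation in dimension $n\geq 3$, see [9].

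Given $m$ in the stated range, define $m_1,m_2>0$ by (14).

**The functional.** If $|x|=e^t$, the mean of $\log|x-y|$ over $|y|=e^s$ equals $\frac{t+s}2+\ell(t-s)$, where
$$\ell(t)=\frac1{2|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\log(2\cosh t-2\omega_1)\,d\omega .$$
The function $\ell$ is even and continuous. Moreover, $\ell(t)-|t|/2$ is the mean of the subharmonic function $\log|z|$ over a sphere of radius $e^{-|t|}$ centred at a unit vector. So it lies in $[0,\log2]$.

Put $\ell_{ij}(t)=\ell(t)+\frac{a_j-a_i}{2m}\,t$. Then $\ell_{ij}(t)=\ell_{ji}(-t)$ and
$$\frac{m-d}{2m}\,|t|\le\ell_{ij}(t)\le |t|+\log 2. \tag{15}$$
Consider pairs $f=(f_1,f_2)$ of nonnegative functions on $\mathbb R$ with $\int f_i=m_i$ and $\int|t|f_i<\infty$. Write $\rho=f_1+f_2$ and
$$F(f)=\frac1n\sum_i\int f_i\log f_i\,dt+\sum_{i,j}\iint\ell_{ij}(t-s)f_i(t)f_j(s)\,dt\,ds .$$

**A minimizer exists.** Since $F$ is translation invariant, we may take a minimizing sequence with $\int t\rho\,dt=0$. For such pairs, (15) and Jensen's inequality bound the double sum below by $\frac{m-d}2\int|t|\rho\,dt$. Also,
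$$z\log z+\varepsilon|t|z\ge-e^{-\varepsilon|t|}\qquad(z\ge0,\ \varepsilon>0). \tag{16}$$
Taking $\varepsilon$ small, we see that $F$ is bounded below, and that $\int|t|f_i$ and $\int f_i|\log f_i|$ are bounded along the sequence. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1$ to an admissible pair $f$.

The double sum is lower semicontinuous because its kernels are continuous and nonnegative. The functional $\int(f_i\log f_i+\varepsilon|t|f_i)$ is weakly lower semicontinuous by convexity, (16) and Fatou's lemma. Since the first moments are bounded, we may let $\varepsilon\to0$. Hence $f$ minimizes $F$.

**The Euler–Lagrange equation.** Let $V_i=2\sum_j\ell_{ij}*f_j$. By (15),
$$(m-d)|t|-C\le V_i(t)\le C(1+|t|).$$
So the functions $g_i=c_ie^{-nV_i}$, normalized to have mass $m_i$, form an admissible pair with $F(g)<\infty$. Convexity of $z\log z$ gives, as $\tau\downarrow0$,
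$$0\le F\bigl((1-\tau)f+\tau g\bigr)-F(f)\le-\frac\tau n\sum_i\int f_i\log\frac{f_i}{g_i}\,dt+O(\tau^2).$$
By Jensen's inequality, each integral on the right is nonnegative and vanishes only if $f_i=g_i$. Hence $f=g$.

By (14), $V_i=2\ell*\rho+(m-a_i)t+\text{const}$. Thus $f_i$ is a positive multiple of $e^{n(a_it+U(t))}$, where $U(t)=-mt-2(\ell*\rho)(t)$.

**Return to $\mathbb R^n$.** Put $u(x)=U(\log|x|)$ and
$$h(y)=\frac{\Lambda_1}{|\mathbb S^{n-1}|}\,\frac{\rho(\log|y|)}{|y|^{n}}=\sum_iC_i\,|y|^{n(a_i-1)}e^{nu(y)},\qquad C_i>0 .$$
Then $\int h=m\Lambda_1$. By the definition of $\ell$, the function $u$ satisfies (1) with $Q\,d\mu=h\,dy$. It extends continuously to the origin, because $\rho$ decays exponentially and so $h\in L^q_{\rm loc}$ for some $q>1$.

Since $a_1\ne a_2$, we can choose $\lambda>0$ and $b\in\mathbb R$ with $C_i\lambda^{na_i}=e^{nb}$ for $i=1,2$. Then $u(\lambda x)+b$ is the required solution. ∎
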